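\documentclass[]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\rH}{\widetilde{\operatorname{H}}{}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catV}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
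\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\begin{document}
\title{Smith theory, beyond the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borel--Smith conditions determine the dimensions of the fixed sets of a $p$-group acting on a homology sphere. We study the corresponding problem for the mod $p$ Betti numbers of the fixed sets of an arbitrary finite complex. For total Betti numbers, we prove that Smith's inequality is the only constraint, for every finite group and up to an explicit multiple. For graded Betti numbers, we prove that no comparable answer exists. If $G$ maps onto $C_p^4$, or onto $C_p^3$ with $p\geq 5$, then in every sufficiently large fixed dimension the cone of Betti tables is not semialgebraic, and no algorithm decides whether a linear inequality among these Betti numbers holds for all $G$-complexes. The main tools are a topological version of Miller's forerunners and a higher-rank Borel formula with a linear error term.
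\end{abstract}

\maketitle

Throughout, $p$ is a prime, $k=\F_p$, and $G$ is a finite group.

\section*{Introduction}

Smith theory begins with an inequality: if a group of order $p$ acts on a finite complex, then the fixed set has no more mod $p$ homology than the complex itself. Floyd \cite{Flo52} showed that this remains true if one only counts homology above a given degree. For larger groups the fixed sets of different subgroups begin to interact, the first sign being Borel's formula \cite{Bor60} for an elementary abelian group acting on a sphere. One would like to know all relations of this kind.

For spheres, we do. Dotzel--Hamrick \cite{DH81} proved that the dimension function of a $p$-group action on a homology sphere is that of a representation, and these functions are cut out by the Borel--Smith conditions. The same functions classify the invertible objects of the homotopy category of permutation modules $\catK(G)$ of a $p$-group, the \emph{endotrivial complexes} \cite{Mil25a}. In \cite{Mil25b}, Miller used representation spheres and certain maps into them, the \emph{forerunners}, to study the geometry of $\catK(G)$ found by Balmer--Gallauer \cite{BG25}. G\'omez--Miller \cite{GM26} have since established the expected finite generation of twisted cohomology and the Dirac scheme structure for all finite groups. In this geometry spheres are the line bundles, and their numerical invariants are completely understood.

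In this paper we ask for the numerical invariants of all other $G$-complexes. Given a finite pointed $G$-CW complex $X$, set
\[\beta_X(H,i):=\dim_k \rH_i(X^H;k),\qquad b_X(H):=\sum_i\beta_X(H,i)\qquad (H\leq G).\]
We call $\beta_X$ the \emph{Betti table} of $X$. On $p$-subgroups it records the homology of the modular fixed points of the chain complex of $X$, and for a sphere it is the h-mark function of \cite{Mil25b}. Which tables occur, and which inequalities do they satisfy? The answer depends drastically on whether one remembers the grading.

\subsection*{Total Betti numbers and forerunners} Without the grading, Smith's inequality is the whole story.

\begin{customthm}{A}(Theorem~\ref{thm:total})
Let $G$ be a finite group with $c$ conjugacy classes of subgroups, and let $f\colon \Sub(G)/G\to\N$. The following are equivalent.
\begin{enumerate}
\item $f(K)\leq f(H)$ whenever $H\triangleleft K\leq G$ and $[K:H]=p$;
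\item Some positive multiple of $f$ has the form $b_X$;
\item The function $2^cf$ has the form $b_X$.
\end{enumerate}
\end{customthm}

Earlier converses to Smith theory include those of Jones \cite{Jon71} and Oliver \cite{Oli75} for acyclic complexes, Yal\c{c}{\i}n's work on Moore spaces \cite{Yal17}, and the chromatic results of Kuhn--Lloyd \cite{KL24} and Burklund--Hausmann--Levy--Meier \cite{BHLM26}, which concern the types of the fixed sets. For Theorem A we need complexes whose fixed sets are acyclic off a given family and have \emph{exactly the same} total Betti number on it. We obtain these by coning off topological forerunners. Such maps belong to the far more general theory of self maps in \cite[Theorem 1.10]{BHLM26}; the case we need has a short integral construction, which we include.

\subsection*{Borel's formula in higher rank} Let $W=C_p\times C_p$ act on $Z$, and suppose $b_Z(1)=b_Z(W)$. The lemma of Chang--Skjelbred \cite{CS74} then recovers the equivariant cohomology of $Z$ from that of the fixed sets of the subgroups of order $p$. Each such subgroup contributes a filtration on the cohomology of $Z^W$, much as in Klyachko's description of toric vector bundles \cite{Kly89}. To learn something about inequalities, we need a version of this which holds for \emph{every} $Z$.

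\begin{customthm}{B}(Theorem~\ref{thm:borel})
Fix $D$ and two subgroups $H_1\neq H_2$ of order $p$ in $W$. For a $W$-complex $Z$ of dimension at most $D$, the fixed sets $Z^{H_1}$ and $Z^{H_2}$ determine filtrations $F^1$ and $F^2$ of $V=\rH^2(Z^W)$, and
\[\sum_i\beta_Z(1,i)\,t^i=\sum_{i,j}\dim\big(\gr^{F^1}_i\gr^{F^2}_jV\big)\,t^{2+2i+2j}+O(\eps(Z)).\]
Here $\eps$ is an explicit non-negative linear function of the Betti table, see Notation~\ref{not:defect}.
\end{customthm}

If $Z$ is a sphere with $\eps(Z)=0$, this is an instance of Borel's formula. In higher rank it says something new about Betti numbers: they detect the relative position of two flags.

\subsection*{Graded Betti numbers and undecidability} A \emph{Smith inequality} for $G$ in dimension $D$ is an inequality
\[\sum_{H,\,i}a_{H,i}\,\beta_X(H,i)\geq 0\qquad (a_{H,i}\in\Z)\]
which holds for all $X$ of dimension at most $D$. Let $\calB_D(G)$ denote the closed convex cone spanned by the tables of these complexes. For $G=C_2$, this cone is cut out by non-negativity and Floyd's inequalities, since a table satisfying them is a positive combination of the tables of representation spheres and of the complexes $C_{2+}\wedge S^i$. The Borel--Smith conditions and Theorem A might lead one to expect a finite list for every $G$ and $D$. Our main result rules out any such list, and any effective substitute for one.

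\begin{customthm}{C}
Suppose $G$ maps onto $C_p^4$, or that $p\geq5$ and $G$ maps onto $C_p^3$. For every sufficiently large $D$, the following hold.
\begin{enumerate}
\item The cone $\calB_D(G)$ is not semialgebraic. In particular, it is not defined by finitely many Smith inequalities; (Theorem~\ref{thm:semialg})
\item There is no algorithm which decides whether given integers $a_{H,i}$ define a Smith inequality for $G$ in dimension $D$. (Theorem~\ref{thm:undec})
\end{enumerate}
\end{customthm}

We stress that in (b) the prime, the group and the dimension are all fixed, and only the coefficients vary. The theorem applies to every $p$-group which needs at least four generators. Behind it is the fact that Betti tables can carry out linear algebra.

\begin{customthm}{D}(Theorem~\ref{thm:universal})
Let $G$ be as in Theorem C, let $Q$ be a finite quiver, and let $\mu_1,\dots,\mu_l$ be measurements of representations of $Q$, that is, ranks and dimensions as in Definition~\ref{def:measurement}. For all large $D$, there are integral linear functions $\eps,\hat\mu_1,\dots,\hat\mu_l$ of the Betti table with the following properties.
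\begin{enumerate}
\item Each $X$ of dimension at most $D$ has $\eps(X)\geq0$ and gives a representation $M$ of $Q$ with $\mu_j(M)=\hat\mu_j(X)+O(\eps(X))$;
\item Each representation $M$ by partial maps of finite sets gives such an $X$ with $\eps(X)=0$ and $\hat\mu_j(X)=\mu_j(M)$.
\end{enumerate}
\end{customthm}

Several ideas here come from elsewhere. Encoding linear maps by subspaces goes back to von Staudt, and was used by K\"uhne--Yashfe \cite{KY22} to prove that multilinear representability of matroids is undecidable. Universality for configurations of flags appears in Billey--Vakil \cite{BV08}, where all multiple intersections are prescribed; we only have access to pairwise ones. The device of locating the integers at the corners of a convex region is that of Hatami--Norin \cite{HN11}.

\subsection*{Open questions} We do not know whether Theorem C holds for $C_2^3$ or $C_3^3$, or whether the cones $\calB_D(C_p^2)$ are polyhedral. We also do not know whether it suffices for $C_p^4$ to be a subquotient of $G$. Our values of $D$ are enormous, and we have not tried to reduce them.

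One may also ask for the least multiple in Theorem A. For $G$ elementary abelian and $f$ supported on the trivial subgroup, this is a stable form of Carlsson's problem. VandeBogert \cite{Van26} proved the expected lower bound for $p=2$; we have nothing to add for odd $p$.

\subsection*{Organization} Section 1 collects preliminaries. Section 2 constructs forerunners and proves Theorem A, and is independent of the later sections. Section 3 proves Theorem B. Section 4 passes between configurations of subspaces and $G$-complexes, and Section 5 deduces Theorem D. Section 6 proves Theorem C.

\subsection*{Notation} A \emph{$G$-complex} is a finite pointed $G$-CW complex. (Co)homology has coefficients in $k$ unless stated otherwise, and $\rH^*_G$ is reduced Borel cohomology. We write $\beta_X(H):=\sum_i\beta_X(H,i)t^i$. A \emph{functional} is an integral linear function $\ell$ of the Betti table, and we abbreviate $\ell(\beta_X)$ to $\ell(X)$. We include $0$ in $\N$.

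\section{Preliminaries: Localization, filtrations and error terms}

\subsection{Smith theory} We use two classical facts, for which we refer to \cite[Chapter III]{Bre72} and \cite[Chapter 3]{AP93}.

\begin{theorem}\label{thm:classical}
The following hold.
\begin{enumerate}
\item If $X$ is a $G$-complex and $H\triangleleft K\leq G$ with $[K:H]=p$, then $b_X(K)\leq b_X(H)$.
\item Let $W=C_p^r\subset T=(S^1)^r$, and let $S=\Hm^*(BT)=k[s_1,\dots,s_r]$. For any $W$-complex $Z$, the restriction
\[\rH^*_W(Z)\to\rH^*_W(Z^W)=\Hm^*(W)\otimes\rH^*(Z^W)\]
has $S$-torsion kernel and cokernel. Its target is $S$-free of rank $2^rb_Z(W)$.
\end{enumerate}
\end{theorem}

\subsection{Filtrations} Filtrations are increasing, with $F_i=0$ for $i<0$ and $F_i=V$ for $i\gg0$. Given filtrations $F^a$ and $F^b$ of $V$, we set
\[\gr^a_i:=F^a_i/F^a_{i-1},\qquad \gr^{ab}_{ij}:=\frac{F^a_i\cap F^b_j}{F^a_{i-1}\cap F^b_j+F^a_i\cap F^b_{j-1}},\]
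and record their dimensions, or their ranks if $V$ is a lattice, in the polynomials
\[P_a(q):=\sum_i\dim(\gr^a_i)q^i,\qquad P_{ab}(q):=\sum_{i,j}\dim(\gr^{ab}_{ij})q^{i+j}.\]
Note that $\dim(F^a_i\cap F^b_j)=\sum_{i'\leq i,\,j'\leq j}\dim\gr^{ab}_{i'j'}$. A basis is \emph{adapted} to $F^a$ if each $F^a_i$ is spanned by a subset of it. The \emph{weight} $w_a(v)$ of a basis vector is the least $i$ with $v\in F^a_i$.

\begin{lemma}\label{lem:basis}
Let $F^a,F^b$ be filtrations of a lattice $V$ such that every $V/(F^a_i+F^b_j)$ is torsion-free. Then $V$ has a basis adapted to both.
\end{lemma}
\begin{proof}
The group $\gr^{ab}_{ij}$ embeds in $V/(F^a_{i-1}+F^b_{j-1})$, so it is free. Lift a basis of each of these groups to $V$. By induction, the lifts with indices at most $(i,j)$ span $F^a_i\cap F^b_j$, and their number is its rank.
\end{proof}

\begin{definition}
A subgroup of a lattice with a chosen basis is \emph{graphic} if it is generated by basis vectors and differences of two basis vectors. Sums of graphic subgroups are graphic, and the quotient by a graphic subgroup is free. So Lemma~\ref{lem:basis} applies to graphic filtrations, and the rank of the intersection of two graphic subgroups equals the dimension of the intersection of their reductions mod $p$.
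\end{definition}

\subsection{Error terms} We will run exact arguments on data which is only approximately correct. The following formalism keeps track of the errors.

\begin{construction}\label{cons:serre}
Let $\calX$ be a set and $\eps\colon\calX\to\N$ a function. We write $O(\eps)$ for any function on $\calX$ bounded in absolute value by a constant multiple of $\eps$. In particular, it vanishes wherever $\eps$ does. An $\calX$-indexed family of finite-dimensional $k$-vector spaces is \emph{small} if its dimension is $O(\eps)$. For graded spaces and power series, these terms are meant in each degree separately.

Small families form a Serre subcategory of all families. Let $\catV_\eps$ be the quotient abelian category. It has an additive dimension function with values in the group $\Z^\calX/O(\eps)$, which is partially ordered by the classes of non-negative functions. Only the zero object has dimension zero, so the usual dimension counts for sums and intersections of subobjects are valid in $\catV_\eps$. Every subobject in $\catV_\eps$ is represented by a family of subspaces. By choosing complements, one sees that every morphism is represented by a family of linear maps.
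\end{construction}

\section{Forerunners and total Betti numbers}

In this section we use genuine $G$-spectra \cite{LMS86}. A $G$-spectrum is \emph{finite} if it is equivalent to $S^{-V}\wedge\Sigma^\infty Y$ for a representation $V$ and a $G$-complex $Y$. Finite spectra are compact, and closed under cones and smash products. The geometric fixed point functors $\Phi^H$ are exact, monoidal and jointly conservative, and send the above spectrum to $S^{-V^H}\wedge\Sigma^\infty Y^H$. In particular, finite $G$-spectra and $G$-complexes realize the same functions $b_X$.

Let $\rho$ be the complex regular representation of $G$. As in \cite{Mil25b}, we build a forerunner over a normalizer and then transfer it.

\begin{prop}\label{prop:forerunner}
Let $K\leq G$ have index $d$, and let $X$ be a finite $G$-spectrum with $\Phi^HX\simeq0$ for all $H>K$. For some $n$ there is a map
\[\iota\colon S^{2nd}\wedge X\to S^{n\rho}\wedge X\]
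such that $\Phi^K\iota$ is an equivalence and $\Phi^H\iota=0$ for all $H$ not conjugate to $K$.
\end{prop}
\begin{proof}
Set $N=N_G(K)$ and $W=N/K$, and decompose $\rho=\rho^K\oplus U$ over $N$. Since $\dim_\C\rho^H=[G:H]$, a subgroup $H\leq N$ has $U^H=0$ if and only if $H\geq K$. The projection
\[EW_+\wedge S^{\infty U}\wedge X\to S^{\infty U}\wedge X\]
is an equivalence of $N$-spectra. Indeed, it is an equivalence on $\Phi^K$, and both sides vanish under every other $\Phi^H$. By compactness, the canonical map $X\to S^{\infty U}\wedge X$ therefore lifts to an $N$-map
\[g\colon X\to B_+\wedge S^{mU}\wedge X\]
for some $m$ and some finite $W$-subcomplex $B\subset EW$. The map $\Phi^Kg$ is a section of the projection $B_+\wedge\Phi^KX\to\Phi^KX$.

Choose a connected finite $W$-subcomplex $B'\supseteq B$ in which $B$ is non-equivariantly contractible. The vector bundle $B'\times_W\rho^K$ has torsion Chern classes, so it has finite order in reduced K-theory. Hence its $n$-fold sum is trivial for some $n>m$. A trivialization gives a $W$-map $u\colon B_+\wedge S^{2nd}\to S^{n\rho^K}$ which extends over $B'$. Non-equivariantly, $u$ is thus homotopic to the projection followed by an equivalence. Compose $g$, $u$ and the inclusion $S^{mU}\subset S^{nU}$ to obtain an $N$-map $\iota'\colon S^{2nd}\wedge X\to S^{n\rho}\wedge X$. Then $\Phi^K\iota'$ is an equivalence. For all other $H\leq N$ we have $\Phi^H\iota'=0$: if $H>K$ the source vanishes, and if $H\not\geq K$ the inclusion $S^{mU^H}\subset S^{nU^H}$ is null.

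Let $\iota$ be the transfer of $\iota'$ to $G$. Then $\Phi^H\iota$ is the sum over the cosets $\gamma N\in(G/N)^H$ of the conjugates of $\Phi^{\gamma^{-1}H\gamma}\iota'$. A term vanishes unless $\gamma^{-1}H\gamma=K$, and for $H=K$ exactly one coset satisfies this.
\end{proof}

\begin{corollary}\label{cor:family}
Let $\calF$ be a set of subgroups closed under subconjugation, omitting exactly $j$ conjugacy classes. There is a finite $G$-spectrum $X_\calF$ such that $\Phi^HX_\calF$ is a wedge of $2^j$ spheres for $H\in\calF$, and is zero otherwise.
\end{corollary}
\begin{proof}
For $j=0$ take the sphere. Otherwise, let $K$ be minimal among the subgroups outside $\calF$, and let $\calF'$ be obtained by adding its conjugates to $\calF$. No member of $\calF'$ properly contains $K$, so Proposition~\ref{prop:forerunner} applies to $X_{\calF'}$. Take the cone of $\iota$.
\end{proof}

\begin{theorem}\label{thm:total}
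The three conditions of Theorem A are equivalent.
\end{theorem}
\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Theorem~\ref{thm:classical}. Assume (a). Let $O^p(H)$ denote the smallest normal subgroup of $H$ with $p$-group quotient. The function $f$ is the sum of the indicator functions of the nonempty sets
\[\calS=\{H\mid f(H)\geq n,\ O^p(H)\text{ is conjugate to }L\},\]
where $n\geq1$ and $L$ runs over conjugacy classes. By taking wedges, it suffices to realize $2^c$ times one such function.

Let $\calF$ consist of the subgroups of members of $\calS$. If $H\leq K\in\calS$ and $O^p(H)$ is conjugate to $L$, then $O^p(H)=O^p(K)$. So $H$ is joined to $K$ by normal inclusions of index $p$, and $H\in\calS$ by (a). Thus $\calS$ consists exactly of the $H\in\calF$ with $O^p(H)$ conjugate to $L$.

By Dress's description of idempotents \cite{Dre69}, \cite[Chapter 1]{tD79}, the indicator function of $\{H\mid O^p(H)\text{ is conjugate to }L\}$ belongs to the $p$-local Burnside ring. Hence there is a self map of the $G$-sphere spectrum whose degree on $\Phi^H$ is zero for these $H$, and is prime to $p$ for all others. Smash its cone with $X_\calF$. The result has total Betti number $2^{j+1}$ on $\calS$ and zero elsewhere. Since $\calF$ is nonempty we have $j+1\leq c$, and a wedge of copies finishes the proof.
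\end{proof}

\section{A Borel formula with error term}

Fix $D$. In this section $W=C_p^r$, $S$ is as in Theorem~\ref{thm:classical}, and $Z$ ranges over the $W$-complexes of dimension at most $D$. We write $\bar M(Z)$ for the image of $\rH^*_W(Z)$ in $\rH^*_W(Z^W)$.

\subsection{Nearly maximal actions} We first show that the defect in Smith's inequality controls the failure of $\bar M(Z)$ to be free. In the next two lemmas, smallness refers to the function $\delta(Z):=b_Z(1)-b_Z(W)\geq0$.

\begin{lemma}\label{lem:free}
The Hilbert series of $\bar M(Z)$ is $\beta_Z(1)/(1-t)^r+O(\delta)$. For each $e\geq1$, the Koszul homology $\Hm_1(s_1^e,\dots,s_r^e;\bar M(Z))$ is small.
\end{lemma}
\begin{proof}
Set $Z'=T_+\wedge_WZ$ and $M=\rH^*_W(Z)=\rH^*_T(Z')$. The Serre spectral sequence over $BT$ is a spectral sequence of $S$-modules with $E_2=S\otimes\rH^*(Z')$. Filtering by the cells of the torus $T/W$ shows that $\beta_{Z'}(1)\leq(1+t)^r\beta_Z(1)$ coefficientwise. The rank of a finitely generated graded $S$-module is determined by its Hilbert series, so Theorem~\ref{thm:classical} gives
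\[2^rb_Z(W)=\rk_SE_\infty\leq\rk_SE_2\leq2^rb_Z(1).\]
Consequently $\beta_{Z'}(1)=(1+t)^r\beta_Z(1)+O(\delta)$, and $E_2$ has Hilbert series $\beta_Z(1)/(1-t)^r+O(\delta)$.

A graded submodule of $E_2$ of rank $\rho$ projects injectively to the sum of some $\rho$ coordinates of this free module. Its dimension in degree $n$ is therefore at most $\rho\cdot\max_{j\leq n}\dim S^j$. In particular, submodules of rank at most $2^r\delta$ are small.

Write $E_\infty=C/B$ with $B\subseteq C\subseteq E_2$. Then $\rk B\leq2^r\delta$, so $B$ is small. So is $E_2/C$, whose dimension in degree $n$ is that of $B$ in degree $n+1$. The kernel of $M\to\bar M(Z)$ is torsion, so its associated graded is a rank zero submodule $B'/B$ of $E_\infty$. Since $\rk B'=\rk B$, the module $B'$ is small too.

Thus $\gr\bar M(Z)=C/B'$ differs from the free module $E_2$ by small modules. This gives the Hilbert series, and shows that the first Koszul homology of $\gr\bar M(Z)$ is small. The Koszul complex of $\gr\bar M(Z)$ is the associated graded of a degreewise finite filtration on that of $\bar M(Z)$, and the second claim follows.
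\end{proof}

For the rest of the section, $r=2$. The following is a quantitative form of the Chang--Skjelbred lemma.

\begin{lemma}\label{lem:CS}
Let $J\subseteq\rH^*_W(Z^W)$ be the intersection of the images of $\rH^*_W(Z^H)$, where $H$ runs over the subgroups of order $p$. Then $J/\bar M(Z)$ is small.
\end{lemma}
\begin{proof}
Any two of the subcomplexes $Z^H$ meet in $Z^W$. By Mayer--Vietoris, every element of $J$ extends over their union $Z^s$. The action is free off $Z^s$, so $\Hm^n_W(Z,Z^s)=0$ for $n>D$. Hence $J/\bar M(Z)$ is concentrated in degrees $0,\dots,D-1$, and is killed by $s_1^{D+1}$ and $s_2^{D+1}$. Take Koszul homology with respect to these two elements. Then $\Hm_2(J/\bar M(Z))$ is a shift of $J/\bar M(Z)$, while $\Hm_2(J)=0$ because $J$ is torsion-free. By the long exact sequence, a shift of $J/\bar M(Z)$ embeds in $\Hm_1(\bar M(Z))$, which is small.
\end{proof}

\subsection{Reading off two filtrations}

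\begin{construction}\label{cons:filtration}
Set $V:=\rH^2(Z^W)$, and let $H<W$ have order $p$. Regard $Z^H$ as a $W/H$-complex, and let $\xi^H_j$ span $\Hm^j(W/H)$. Define
\[V^H_j:=\{v\in V\mid \xi^H_j\otimes v\in\bar M(Z^H)\},\qquad F^H_i:=V^H_{2i}.\]
Multiplying by $\xi^H_1$ and $\xi^H_2$ shows that $V^H_{2i}$ is contained in both $V^H_{2i+1}$ and $V^H_{2i+2}$. Since $W/H$ acts freely off $Z^W$, we have $V^H_j=V$ for $j\geq D$. So $F^H$ is a filtration of $V$. Crucially, it depends only on the $W/H$-complex $Z^H$.
\end{construction}

\begin{notation}\label{not:defect}
Fix distinct subgroups $H_1,H_2$ of order $p$, and write $F^a:=F^{H_a}$. Let $\eps(Z)$ be the sum of
\begin{enumerate}
\item the Smith defect $\delta(Z)$;
\item all $\beta_Z(H,i)$ with $i\neq2$ and $H\notin\{1,H_1,H_2\}$;
\item all $\beta_Z(H_a,i)$ with $i$ odd and $a\in\{1,2\}$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{thm:borel}
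We have $\beta_Z(H_a)=t^2P_a(t^2)+O(\eps)$ for $a=1,2$, and
\[\beta_Z(1)=t^2P_{12}(t^2)+O(\eps).\]
\end{theorem}
\begin{proof}
Smallness now refers to $\eps$. The space $\rH^*(Z^W)/V$ is small. Hence for each $H$ of order $p$, the submodule $\bigoplus_j\xi^H_j\otimes V^H_j$ of $\bar M(Z^H)$ has small quotient. Also $0\leq b_Z(H)-b_Z(W)\leq\eps$. Lemma~\ref{lem:free}, applied to $W/H$, gives
\[\sum_j\dim(V^H_j)\,t^{j+2}=\frac{\beta_Z(H)}{1-t}+O(\eps).\]
If $H\notin\{H_1,H_2\}$, then $\beta_Z(H)=t^2\dim V+O(\eps)$, so each $V/V^H_j$ is small. If $H=H_a$, then the odd part of $\beta_Z(H)$ is $O(\eps)$, so each $V^H_{2i+1}/V^H_{2i}$ is small. Multiplying the displayed identity by $1-t$ now proves the first claim.

By the K\"unneth formula, the image of $\rH^*_W(Z^H)$ is $\Hm^*(W)\otimes_{\Hm^*(W/H)}\bar M(Z^H)$. Moreover $\Hm^*(W)=\Hm^*(W/H_1)\otimes\Hm^*(W/H_2)$. It follows that, as a subobject in $\catV_\eps$ in each degree, $J$ equals
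\[\bigoplus_{i,j}\xi^{H_1}_i\xi^{H_2}_j\otimes\big(F^1_{\lfloor i/2\rfloor}\cap F^2_{\lfloor j/2\rfloor}\big).\]
This space has Hilbert series
\[t^2(1+t)^2\sum_{i,j}\dim(F^1_i\cap F^2_j)\,t^{2i+2j}=\frac{t^2P_{12}(t^2)}{(1-t)^2}.\]
By Lemmas~\ref{lem:free} and~\ref{lem:CS}, the Hilbert series of $J$ is also $\beta_Z(1)/(1-t)^2+O(\eps)$. Multiply by $(1-t)^2$. All polynomials in the statement have degree bounded in terms of $D$, so a single constant serves for all coefficients.
\end{proof}

\begin{example}
Consider the table with $\beta(1)=t^4+t^8$, with $\beta(H_1)=\beta(H_2)=t^2+t^6$, and with $\beta(H)=2t^2$ for all other $H$. It satisfies Floyd's inequalities, and its mean degrees satisfy Borel's formula. Nevertheless, it lies in no cone $\calB_D(W)$. Indeed $\eps$ vanishes on it, and two filtrations jumping at $0$ and $2$ only produce degrees $2$, $6$ and $10$ in $\beta(1)$.
\end{example}

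\section{From subspaces to fixed points and back}

\textbf{Notation:} \emph{From now on}, $G$ is as in Theorem C. We fix $\chi_1,\dots,\chi_6\in\Hom(G,\F_p)$ such that any three are linearly independent. In rank four, take six of the vectors $(1,e_1,e_2,e_3)$ with $e_i\in\{0,1\}$. In rank three with $p\geq5$, take six points of a conic. We set $H_a:=\ker\chi_a$ and $H_{ab}:=H_a\cap H_b$, and we also regard $\chi_a$ as a one-dimensional complex representation.

\subsection{Realizing six filtrations} We begin with a converse to Theorem~\ref{thm:borel}. No compatibility among triples of filtrations is required.

\begin{prop}\label{prop:realize}
Let $F^1,\dots,F^6$ be filtrations of a lattice $V$ with weights at most $w$, any two of which have a common adapted basis. There is a $G$-complex $Y$ of dimension at most $2+4w$ such that for all $a\neq b$,
\[\beta_Y(H_a)=t^2P_a(t^2),\qquad\beta_Y(H_{ab})=t^2P_{ab}(t^2),\]
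and $\beta_Y(H)=t^2\rk V$ for every other subgroup $H\geq H_{ab}$.
\end{prop}
\begin{proof}
Given a basis $\calE$ adapted to $F^a$ for all $a$ in a set $A$ with $|A|\leq2$, put
\[Z(\calE,A):=\bigvee_{v\in\calE}S^2\wedge S^{\sum_{a\in A}w_a(v)\chi_a}.\]
Its $G$-fixed set is a wedge of $2$-spheres indexed by $\calE$, whose second integral cohomology we identify with $V$. Let $Y_0$ be another wedge of $2$-spheres with $\Hm^2(Y_0;\Z)=V$. For each $a$, choose an adapted basis $\calE_a$ and set $Z_a=Z(\calE_a,\{a\})$. Form $Y_a$ by attaching $Z_a$ to $Y_0$ along a cellular map $Z_a^G\to Y_0$ inducing the identity of $V$. Then $Z_a\to Y_a$ is a homology isomorphism.

Now let $a<b$, choose a basis $\calE$ adapted to $F^a$ and $F^b$, and set $Z=Z(\calE,\{a,b\})$. Then $Z^{H_a}=Z(\calE,\{a\})$. Write each $v'\in\calE_a$ as $\sum_{v\in\calE}c_{v'v}v$. If $c_{v'v}\neq0$, then $w_a(v)\leq w_a(v')$, so the sphere of $Z^{H_a}$ indexed by $v$ includes into the sphere of $Z_a$ indexed by $v'$. Adding these inclusions in the $S^2$-coordinate with multiplicities $c_{v'v}$ defines a $G$-map $Z^{H_a}\to Z_a$. On $G$-fixed sets it induces the identity of $V$. On underlying cohomology it is given by the change of basis matrices of the lattices $\gr^a_i$, so it is a homology isomorphism. The same construction applies to $b$.

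The resulting maps $Z^{H_a}\to Y_a$ and $Z^{H_b}\to Y_b$ restrict to maps $Z^G\to Y_0$ which agree on integral cohomology, and are therefore homotopic. By equivariant homotopy extension and cellular approximation, we may assume that they are cellular and agree on $Z^G$. We obtain a $G$-map
\[Z^{H_a}\cup Z^{H_b}\to Y_a\cup_{Y_0}Y_b,\]
which is a homology isomorphism by Mayer--Vietoris. Attach $Z$ along it to form $Y_{ab}$. Then $Z\to Y_{ab}$ is a homology isomorphism.

Let $Y$ be the union of all the $Y_{ab}$. Points of $Y_a\setminus Y_0$ have stabilizer $H_a$, and points of $Y_{ab}\setminus(Y_a\cup Y_b)$ have stabilizer $H_{ab}$. Since any three of the characters are independent, $Y^{H_a}=Y_a$ and $Y^{H_{ab}}=Y_{ab}$, while $Y^H=Y_0$ for the remaining $H\geq H_{ab}$.
\end{proof}

\subsection{Six flags suffice} Next, we fold any number of subspaces into six filtrations.

\begin{definition}
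An \emph{$n$-configuration} in an abelian category is an object $U$ with subobjects $A_1,\dots,A_n$. Its \emph{dimension vector} consists of $\dim U$ and all $\dim(A_v\cap A_w)$, including those with $v=w$. A \emph{graphic} configuration is a based lattice with graphic subgroups, and for these we use ranks.
\end{definition}

\begin{construction}\label{cons:flags}
Let $n\geq2$, $I=\{1,\dots,n\}^2$ and $m=n^2$. Enumerate $I$ in two ways: first lexicographically, and second so that $(v,w)$ and $(w,v)$ are consecutive whenever $v\neq w$. An enumeration $x_1,\dots,x_m$ gives three ordered bases of $\Z^I$:
\begin{align*}
\text{ascending:}&\quad e_{x_1},\ e_{x_2},\ \dots,\ e_{x_m};\\
\text{descending:}&\quad e_{x_m},\ e_{x_{m-1}},\ \dots,\ e_{x_1};\\
\text{difference:}&\quad e_{x_1}-e_{x_2},\ \dots,\ e_{x_{m-1}}-e_{x_m},\ e_{x_m}.
\end{align*}
Their initial segments span complete flags. In this order, we call them $\Lambda^1,\Lambda^2,\Lambda^3$ for the first enumeration and $\Lambda^4,\Lambda^5,\Lambda^6$ for the second.

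A \emph{step} is a pair $(a,i)$ with $1\leq i\leq m$. If the $i$-th basis vector of $\Lambda^a$ is $e_x$ or $e_x-e_{x'}$, we say the step \emph{sits at} $x$, and its \emph{label} $\lambda(a,i)$ is the first coordinate of $x$. For $a\neq b$, the steps $(a,i)$ and $(b,j)$ are \emph{matched} if $\gr^{ab}_{ij}\neq0$. By Lemma~\ref{lem:basis} the two flags have a common adapted basis, so matching is a bijection between their steps.

The four ascending and descending steps at $x$ are pairwise matched. For either enumeration, the difference step at $x$ is matched with the descending step at $x$. It is also matched with the ascending step at the successor of $x$, if there is one. Our two enumerations therefore ensure the following.
\begin{enumerate}
\item Any two steps with the same label are joined by a chain of matched steps with that label;
\item Any two labels occur on some pair of matched steps.
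\end{enumerate}

Given an $n$-configuration, we define six filtrations of $V=\Z^I\otimes U$ by $F^a_0=0$ and
\begin{equation}\label{eq:refined}
F^a_{2i-1}:=\Lambda^a_{i-1}\otimes U+\Lambda^a_i\otimes A_{\lambda(a,i)},\qquad F^a_{2i}:=\Lambda^a_i\otimes U\qquad(1\leq i\leq m).
\end{equation}
A common adapted basis of $\Lambda^a$ and $\Lambda^b$ splits $(V,F^a,F^b)$ into copies of $U$, one for each matched pair $(a,i),(b,j)$. If its labels are $v$ and $w$, this copy contributes the following to $\gr^{ab}$:
\begin{equation}\label{eq:square}
\begin{array}{c|cc}
&2j-1&2j\\\hline
2i-1&A_v\cap A_w&A_v/(A_v\cap A_w)\\
2i&A_w/(A_v\cap A_w)&U/(A_v+A_w)
\end{array}
\end{equation}
We call these four positions \emph{allowed}, except that the two off-diagonal ones are not allowed when $v=w$. No other position is allowed. By (b), the dimension vector of the configuration is an integral linear function of the numbers $\dim\gr^{ab}_{ij}$.
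\end{construction}

\begin{lemma}\label{lem:rigid}
Let $V\in\catV_\eps$ have six filtrations with $F^a_0=0$ and $F^a_{2m}=V$, such that each $\gr^{ab}$ vanishes outside the allowed positions. Then up to isomorphism, these arise from an $n$-configuration by \eqref{eq:refined}.
\end{lemma}
\begin{proof}
First consider the coarser filtrations $E^a_i:=F^a_{2i}$. Their bigraded pieces are supported on matched pairs, so matched steps have graded pieces of equal dimension. By (a) and (b), all steps have the same dimension $u$. Hence
\[\dim(E^a_i\cap E^b_j)=u\cdot\rk(\Lambda^a_i\cap\Lambda^b_j).\]
In particular, inclusions and trivial intersections between the $\Lambda^a_i$ carry over to the $E^a_i$.

Let $x_1,\dots,x_m$ be the first enumeration, and set $V_{x_i}:=E^1_i\cap E^2_{m+1-i}$. This has dimension $u$, and meets $E^1_{i-1}$ and $E^2_{m-i}$ trivially. So $V=\bigoplus_xV_x$, and $E^1,E^2$ are the ascending and descending flags of this decomposition.

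Let $a\in\{4,5\}$, and suppose $e_{x_i}\in\Lambda^a_j$. The subobjects $E^a_j\cap E^1_i$ and $E^a_j\cap E^2_{m+1-i}$ of $E^a_j$ have dimensions adding up to $(j+1)u$. Their intersection $E^a_j\cap V_{x_i}$ thus has dimension at least $u$, so $V_{x_i}\subseteq E^a_j$. By dimension, $E^a_j$ is the sum of these $V_{x_i}$.

Finally, set $K:=E^3_{m-1}=E^6_{m-1}$ and $U:=V/K$. Comparing dimensions gives $E^3_{i-1}=K\cap E^1_i$ and $E^6_{i-1}=K\cap E^4_i$. Moreover $K\cap V_{x_i}=E^3_{i-1}\cap E^2_{m+1-i}=0$, so each $V_x\to U$ is an isomorphism. These isomorphisms identify $V$ with $\Z^I\otimes U$ and $K$ with the kernel of the sum map. Hence $E^a_i=\Lambda^a_i\otimes U$ for all $a$ and $i$.

Each $F^a_{2i-1}$ now corresponds to a subobject $A_{a,i}$ of $E^a_i/E^a_{i-1}\cong U$, and \eqref{eq:square} holds with these subobjects. If two matched steps have the same label, the off-diagonal entries vanish, so their subobjects coincide. By (a), $A_{a,i}$ depends only on the label.
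\end{proof}

\begin{theorem}\label{thm:config}
Let $n\geq2$ and let $D$ be sufficiently large. There is a functional $\eps_0$ and a vector of functionals $\hat d$ for which the following hold, as $X$ ranges over the $G$-complexes of dimension at most $D$.
\begin{enumerate}
\item We have $\eps_0(X)\geq0$, and there is an $n$-configuration of $k$-vector spaces with dimension vector $\hat d(X)+O(\eps_0(X))$.
\item For every graphic $n$-configuration, with dimension vector $d$, there is an $X$ with $\eps_0(X)=0$ and $\hat d(X)=d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $B=2m+1$. For $a\neq b$ and $1\leq i,j\leq2m$, the integer $iB^a+jB^b$ determines $(i,j)$. Let $\eps_0(X)$ be the sum of
\begin{enumerate}[label=(\roman*)]
\item for each $a<b$, the defect of Notation~\ref{not:defect} for the $G/H_{ab}$-complex $X^{H_{ab}}$ and the subgroups $H_a/H_{ab}$ and $H_b/H_{ab}$;
\item the Betti numbers of each $X^{H_a}$ outside the degrees $2+2iB^a$ with $1\leq i\leq2m$;
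\item the Betti numbers of each $X^{H_{ab}}$ outside the degrees $2+2iB^a+2jB^b$ with $(i,j)$ allowed.
\end{enumerate}
Define $\hat d$ by the linear function of Construction~\ref{cons:flags}, with $\beta_X(H_{ab},2+2iB^a+2jB^b)$ in place of $\dim\gr^{ab}_{ij}$.

For (a), Construction~\ref{cons:filtration} gives six filtrations of $V=\rH^2(X^G)$, the $a$-th depending only on the $G/H_a$-complex $X^{H_a}$. Apply Theorem~\ref{thm:borel} to each pair and pass to $\catV_{\eps_0}$. By (ii), the $a$-th filtration jumps only at the indices $iB^a$, which we rename $i$. By (iii), the hypothesis of Lemma~\ref{lem:rigid} holds. The lemma gives a configuration in $\catV_{\eps_0}$ with dimension vector $\hat d$, and we represent it by a family of configurations of vector spaces.

For (b), form the filtrations \eqref{eq:refined}, and move the $i$-th jump of $F^a$ to the index $iB^a$. Any two of them have a common adapted basis, by Lemma~\ref{lem:basis} applied to each copy of $U$ in \eqref{eq:square}. Proposition~\ref{prop:realize} provides $X$ as soon as $D\geq2+8mB^6$.
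\end{proof}

\section{Betti tables measure quiver representations}

\begin{definition}\label{def:measurement}
Let $Q$ be a finite quiver. All representations $M$ of $Q$ are finite-dimensional. A \emph{monomial} from one vertex to another is a path or the zero map. A \emph{measurement} is a function of $M$ of one of the forms
\[\dim M_v,\qquad\rk(u-u'),\qquad\dim(\ker u\cap\ker u'),\qquad\dim\big(M_v/\textstyle\sum_i\im u_i\big),\]
for monomials with suitable sources and targets. A representation is \emph{combinatorial} if it has bases such that each arrow sends basis vectors to basis vectors or to zero.
\end{definition}

\begin{theorem}\label{thm:universal}
Let $\mu_1,\dots,\mu_l$ be measurements and let $D$ be sufficiently large. There are functionals $\eps,\hat\mu_1,\dots,\hat\mu_l$ and an integer $c$ for which the following hold.
\begin{enumerate}
\item For every $G$-complex $X$ of dimension at most $D$, we have $\eps(X)\geq0$, and there is a representation $M$ over $k$ with $|\mu_j(M)-\hat\mu_j(X)|\leq c\,\eps(X)$ for all $j$.
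\item For every combinatorial representation $M$, there is such an $X$ with $\eps(X)=0$ and $\hat\mu_j(X)=\mu_j(M)$ for all $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Adjoin a loop $1_v$ at each vertex, to be represented by the identity. Padding with these loops, we may assume that all paths in the measurements have the same length $h\geq1$. Given $M$, let $U=\bigoplus_v\bigoplus_{i=0}^hM^i_v$, where each $M^i_v$ is a copy of $M_v$. For an arrow $\alpha\colon v\to v'$ and $1\leq i\leq h$, set
\[\Gamma^i(\alpha):=\{(z,-\alpha z)\}\subseteq M^{i-1}_v\oplus M^i_{v'}.\]
For a path $u=\alpha_h\cdots\alpha_1$ from $v$ to $v'$, the expression
\[\Gamma(u):=\big(\Gamma^1(\alpha_1)+\dots+\Gamma^h(\alpha_h)\big)\cap(M^0_v+M^h_{v'})\]
evaluates to $\{(z,-uz)\}$. For the zero monomial put $\Gamma(0):=M^0_v$, and write $M^0:=\sum_vM^0_v$. The measurements are then given by $\dim M^0_v$ and
\begin{equation}\label{eq:measure}
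\begin{aligned}
\rk(u-u')&=\dim M^0_v-\dim\big(\Gamma(u)\cap\Gamma(u')\big),\\
\dim(\ker u\cap\ker u')&=\dim\big((M^0_v\cap\Gamma(u))\cap\Gamma(u')\big),\\
\dim\big(M_v/\textstyle\sum_i\im u_i\big)&=\dim(M^0+M^h_v)-\dim\big(M^0+\textstyle\sum_i\Gamma(u_i)\big).
\end{aligned}
\end{equation}
These subspaces satisfy the following conditions.
\begin{enumerate}[label=(\roman*)]
\item Each $M^i_v$ meets the sum of the others trivially;
\item Each $\Gamma^i(\alpha)$ is a complement of $M^i_{v'}$ in $M^{i-1}_v+M^i_{v'}$, and $\Gamma^i(1_v)$ is also a complement of $M^{i-1}_v$;
\item For each arrow $\alpha$ of $Q$, the $h$ paddings $u$ of $\alpha$ give the same $\Gamma(u)$.
\end{enumerate}
Conversely, take subobjects $M^i_v$ and $\Gamma^i(\alpha)$ satisfying (i)--(iii) in any abelian category. Then the $\Gamma^i(\alpha)$ are graphs of morphisms, and the $\Gamma^i(1_v)$ identify the objects $M^i_v$ for varying $i$. By (iii), the morphism attached to $\alpha$ does not depend on $i$. So they come from a representation of $Q$, for which \eqref{eq:measure} holds.

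List all expressions occurring in \eqref{eq:measure} and (i)--(iii), together with their subexpressions. Omit the outermost intersections of which only the dimension is needed. Index a configuration by this list. Each of its members should be the sum or intersection prescribed by its expression, and (i)--(iii) should hold. Each such requirement is the vanishing of an integral linear function of the dimension vector which is non-negative on all configurations. Indeed, write $[A:B]:=\dim A-\dim(A\cap B)$. For $A\cap B=0$ use $\dim(A\cap B)$, and for $A=B$ use $[A:B]+[B:A]$. For $C=A+B$ and $C=A\cap B$, use respectively
\begin{gather*}
2[A:C]+2[B:C]+\dim C-\dim(A+B),\\
2[C:A]+2[C:B]+\dim(A\cap B)-\dim C.
\end{gather*}
Both remain non-negative when the coefficients $2$ are replaced by $1$. So their vanishing forces first the inclusions, and then equality. Let $\theta$ be the sum of all these linear functions.

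Apply Theorem~\ref{thm:config}. By its part (a), there is an integer $c_0\geq0$ with $\theta(\hat d)\geq-c_0\eps_0$. Set
\[\eps:=(c_0+1)\eps_0+\theta(\hat d)\geq\eps_0,\]
and define $\hat\mu_j$ by substituting $\hat d$ into \eqref{eq:measure}. The configuration attached to $X$ has $\theta=O(\eps)$. In $\catV_\eps$ it therefore meets all requirements, and defines a representation of $Q$ with measurements $\hat\mu_j$. Represent its arrows by families of linear maps. Since the quotient functor to $\catV_\eps$ is exact, we obtain (a).

For (b), note that the only intersections on our list are the $\Gamma(u)$ and the kernels $M^0_v\cap\Gamma(u)$. If $M$ is combinatorial, then these, and hence all members of the list, are spanned by basis vectors and differences of basis vectors. The configuration is thus the reduction of a graphic one with the same dimension vector, and Theorem~\ref{thm:config}(b) applies.
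\end{proof}

\section{The Smith inequalities cannot be listed}

\subsection{Finding the integers} Given endomorphisms $x,y$ of a finite-dimensional vector space $M$, set
\[\sigma:=\dim(\ker x\cap\ker y),\qquad\tau:=\dim M/(xM+yM),\]
and for $n\geq1$,
\[\delta_n:=\dim M-n\sigma+\tbinom n2\tau,\qquad\kappa_n:=\sigma-(n-1)\tau-2\delta_n.\]
The example to keep in mind is $k[x,y]/(x,y)^n$, which is combinatorial. It has $\sigma=n$, $\tau=1$ and dimension $\binom{n+1}2$, so $\delta_n=0$ and $\kappa_n=1$.

\begin{lemma}\label{lem:integers}
Suppose $\rk(xy-yx)\leq\eta$.
\begin{enumerate}
\item We have $0\leq\rk x^n\leq\delta_n+n^3\eta$.
\item Let $g$ be a linear map to $M$ and $z$ a linear map from $M$. If $M/(xM+yM+\im g)$ and $\ker x\cap\ker z$ have dimension at most $\eta$, then
\[\kappa_n\leq\rk(zx^{n-1}g)+5n^3\eta.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Set $M_j=x^jM$ and $\Sigma=\ker x\cap\ker y$, and define
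\[\sigma_j:=\dim(\Sigma\cap M_j),\qquad\tau_j:=\dim M_j/(M_{j+1}+x^jyM).\]
The space defining $\tau_j$ is a quotient of $M/(xM+yM)$ via $x^j$, so $\tau_j\leq\tau$. We claim that
\begin{equation}\label{eq:socle}
\sigma_j-\sigma_{j+1}\leq\tau_j+(2j+1)\eta.
\end{equation}
Let $N=(\Sigma\cap M_j)+M_{j+1}$, so that $\dim N/M_{j+1}=\sigma_j-\sigma_{j+1}$. We use that $\rk(yx^i-x^iy)\leq i\eta$, and compute dimensions of images in $M/M_{j+1}$. The image of $yN=yM_{j+1}$ has dimension at most $(j+1)\eta$. So that of $yM_j$ has dimension at most $\dim M_j/N+(j+1)\eta$, and that of $x^jyM$ at most $\dim M_j/N+(2j+1)\eta$. This proves the claim.

Summing \eqref{eq:socle} gives $\sigma_j\geq\sigma-j\tau-j^2\eta$. On the other hand $\dim M_j/M_{j+1}=\dim(\ker x\cap M_j)\geq\sigma_j$. Adding these inequalities for $0\leq j<n$ proves (a).

For (b), take $j=n-1$ in \eqref{eq:socle} and use $\sigma_n\leq\rk x^n$ to get
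\[\tau_{n-1}\geq\sigma-(n-1)\tau-\rk x^n-n^2\eta.\]
The hypothesis on $g$ gives $\rk(x^{n-1}g)\geq\tau_{n-1}-\eta$. The hypothesis on $z$ gives $\dim(\ker z\cap M_{n-1})\leq\eta+\rk x^n$. Therefore
\[\rk(zx^{n-1}g)\geq\sigma-(n-1)\tau-2\rk x^n-(n^2+2)\eta,\]
and we conclude by (a).
\end{proof}

\begin{theorem}\label{thm:semialg}
For all sufficiently large $D$, the cone $\calB_D(G)$ is not semialgebraic.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:universal} to the quiver with two loops $x,y$, and the measurements $\mu=\dim M$, $\sigma$, $\tau$ and $\eta=\rk(xy-yx)$. We extend the hat notation to linear combinations. By Lemma~\ref{lem:integers}(a), for each $n$ there is an integer $C_n$ such that
\[\hat\delta_n+n^3\hat\eta+C_n\eps\geq0\]
is a Smith inequality. It therefore holds on all of $\calB_D(G)$. Consider the subset of $\calB_D(G)$ on which
\[\eps=\hat\eta=0,\qquad\hat\tau=1,\qquad\hat\sigma\geq1,\qquad2\hat\mu=\hat\sigma(\hat\sigma+1).\]
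On this subset our inequalities read $(\hat\sigma-n)(\hat\sigma-n+1)\geq0$ for all $n\geq1$, so $\hat\sigma$ is an integer. Every positive integer $n$ is attained, by Theorem~\ref{thm:universal}(b) applied to $k[x,y]/(x,y)^n$. If $\calB_D(G)$ were semialgebraic, then by the Tarski--Seidenberg theorem the positive integers would be a semialgebraic subset of $\R$, which they are not.
\end{proof}

\subsection{A machine which doubles ranks} A \emph{two-counter machine} has finitely many states $q$ and two counters $a,b\in\N$. In each non-halting state it either increments a counter, or tests a counter and decrements it if it is positive. It then moves to a state determined by the outcome. By Minsky \cite{Min61}, there is such a machine for which no algorithm decides, given $n\geq1$, whether it halts when started at $(q_0,n-1,0)$. We fix one. After adding states if necessary, we may assume that $q_0$ is never re-entered.

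We write the configuration $(q,a,b)$ as the word $L\,\mathsf X^a\,q\,\mathsf Y^b\,R$. The instructions become rewriting rules $\rho\colon l_\rho\to r_\rho$ of the forms
\[q\to\mathsf Xq',\quad\mathsf Xq\to q',\quad Lq\to Lq',\quad q\to q'\mathsf Y,\quad q\mathsf Y\to q',\quad qR\to q'R.\]
Exactly one rule applies to each non-halting configuration, and each rule is injective on the configurations to which it applies.

The idea is to make the rank of the current word double at every step. An endless computation then forces the initial word to have small rank, and errors made late in the computation are discounted geometrically.

\begin{construction}\label{cons:machine}
Let $Q$ be the quiver with three vertices, carrying spaces $M$, $N$ and $N'$, and the following arrows:
\begin{itemize}
\item loops $x,y$ at $M$, and arrows $g\colon N'\to M$ and $\pi\colon M\to N$;
\item loops $L$, $\mathsf X$ and $A_{\rho,i}$ at $N$, for each rule $\rho$ and $i\in\{0,1\}$;
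\item loops $R$, $\mathsf Y$ and $B_{\rho,i}$ at $N'$, indexed in the same way;
\item an arrow $q\colon N'\to N$ for each state $q$.
\end{itemize}
Consider the relations
\[xy=yx,\qquad\mathsf X\pi=\pi x,\qquad q_0R=\pi g,\qquad A_{\rho,i}\,r_\rho\,B_{\rho,j}=\begin{cases}l_\rho&\text{if }i=j,\\0&\text{if }i\neq j,\end{cases}\]
together with the relations that each $A_{\rho,i}$ commutes with $L$ and $\mathsf X$, and each $B_{\rho,i}$ commutes with $R$ and $\mathsf Y$. For an arbitrary representation of $Q$, let $\eta$ be the sum of the numbers $\rk(u-u')$ over all these relations $u=u'$, plus
\[\dim M/(xM+yM+\im g)+\dim(\ker x\cap\ker L\pi).\]
Thus $\eta$ is a finite sum of measurements.
\end{construction}

\begin{prop}\label{prop:machine}
Let $n\geq1$, and start the machine at $(q_0,n-1,0)$.
\begin{enumerate}
\item If it does not halt, then every representation of $Q$ satisfies $\kappa_n\leq22n^3\eta$.
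\item If it halts, then some combinatorial representation has $\kappa_n=1$ and $\eta=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), let $w_t$ be the word reached after $t$ steps, and $\rho$ the rule which applies to it. Apart from its state, $w_t$ has at most $n+t+1$ letters. Move $A_{\rho,i}$ and $B_{\rho,j}$ inwards past the letters surrounding $r_\rho$ in $w_{t+1}$, and apply the relation for $\rho$. Each of these moves changes the map by one of rank at most $\eta$. So $A_{\rho,i}w_{t+1}B_{\rho,j}$ differs from $w_t$ if $i=j$, and from $0$ otherwise, by a map of rank at most $(n+t+2)\eta$. The $2\times2$ block matrix with entries $A_{\rho,i}w_{t+1}B_{\rho,j}$ factors through $w_{t+1}$. Hence
\[2\rk w_t\leq\rk w_{t+1}+4(n+t+2)\eta.\]
The ranks are bounded by $\dim N$, so iterating gives
\[\rk w_0\leq\sum_{t\geq0}2^{-t-1}\cdot4(n+t+2)\eta=4(n+3)\eta.\]
Finally, $w_0=L\mathsf X^{n-1}q_0R$ differs from $L\pi x^{n-1}g$ by a map of rank at most $n\eta$. Lemma~\ref{lem:integers}(b) with $z=L\pi$ gives $\kappa_n\leq(5n^3+5n+12)\eta\leq22n^3\eta$.

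For (b), let $c_0,\dots,c_T$ be the computation, and let $K$ bound its counters. A \emph{history} is a word $h$ of length $|h|\leq T$ in the letters $(\rho,i)$. It is \emph{good} if its rules are those used in the first $|h|$ steps. Let $N'$ have basis $[h,b]$ and $N_0$ have basis $\langle h,a\rangle$, where $h$ is a history and $0\leq a,b\leq K$. Symbols out of range denote zero. For a letter $\gamma$, define
\begin{align*}
B_\gamma[h,b]&=[h\gamma,b],&\mathsf Y[h,b]&=[h,b+1],&R[h,0]&=[h,0],\\
A_\gamma\langle h\gamma,a\rangle&=\langle h,a\rangle,&\mathsf X\langle h,a\rangle&=\langle h,a-1\rangle,&L\langle h,0\rangle&=\langle h,0\rangle,
\end{align*}
and set $q[h,b]=\langle h,a\rangle$ if $h$ is good and $c_{|h|}=(q,a,b)$. All values on basis vectors not specified here are zero. The $A_\gamma$ and $B_\gamma$ act only on histories, so their commutation relations hold.

Consider matrix coefficients from $[h',b]$ to $\langle h,a\rangle$. The coefficient of $l_\rho$ is $1$ precisely when $h=h'$ is good and $c_{|h|}$ is the word $L\mathsf X^al_\rho\mathsf Y^bR$. Here, if $l_\rho$ begins with $L$, we require $a=0$ and omit $L\mathsf X^a$, and likewise on the right. The coefficient of $A_{\rho,i}r_\rho B_{\rho,j}$ is $1$ precisely when $h(\rho,i)=h'(\rho,j)$ is good and $c_{|h|+1}$ is the corresponding word with $r_\rho$ in place of $l_\rho$. This never happens for $i\neq j$. For $i=j$ the two conditions are equivalent, because the machine is deterministic and $\rho$ is injective. So the relations for the rules hold.

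Now take $M=k[x,y]/(x,y)^n$ and $N=N_0\oplus yM$. On the summand $yM$, let $\mathsf X$ act as $x$, $L$ as the identity and $A_\gamma$ as zero. Let $\pi$ be the identity on $yM$, and set $\pi(x^i)=\langle\emptyset,n-1-i\rangle$ for $0\leq i<n$. Let $g$ send $[\emptyset,0]$ to $1$ and all other basis vectors to zero. Then $\mathsf X\pi=\pi x$ and $M=xM+yM+\im g$. Since $q_0$ is never re-entered, $q_0R=\pi g$. The kernel of $L\pi$ is spanned by the $x^i$ with $i<n-1$, and meets $\ker x$ trivially. This representation is combinatorial, with $\eta=0$ and $\kappa_n=1$.
\end{proof}

\begin{theorem}\label{thm:undec}
For all sufficiently large $D$, no algorithm decides whether a functional defines a Smith inequality for $G$ in dimension $D$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:universal} to the quiver of Construction~\ref{cons:machine}, with measurements $\dim M$, $\sigma$, $\tau$ and the $l$ summands of $\eta$. The resulting functionals and the integer $c$ do not depend on $n$. The absolute values of the coefficients of $\kappa_n$ add up to at most $5n^3$. Set $C=(5+22l)c$, and consider the inequality
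\begin{equation}\label{eq:final}
22n^3\,\hat\eta(X)+Cn^3\,\eps(X)-\hat\kappa_n(X)\geq0.
\end{equation}
If the machine does not halt when started at $(q_0,n-1,0)$, then \eqref{eq:final} holds for all $X$ of dimension at most $D$, by Proposition~\ref{prop:machine}(a) and Theorem~\ref{thm:universal}(a). If it halts, then parts (b) of the same results give an $X$ for which the left-hand side is $-1$. The coefficients of \eqref{eq:final} are fixed polynomials in $n$. An algorithm recognizing Smith inequalities would therefore decide for which $n$ the machine halts, a contradiction.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{thm:semialg} and~\ref{thm:undec} only involve fixed sets of normal subgroups of index at most $p^2$. In the examples of Proposition~\ref{prop:realize}, each of these fixed sets has the homology of a wedge of representation spheres. All of the complexity lies in how these wedges are glued together.
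\end{remark}

\end{document}
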